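\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=22mm, bottom=22mm, left=25mm, right=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{{\bf An integral test for two-sided asymptotic pairs\\ and completely Li--Yorke chaotic models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive entropy forces proper asymptotic pairs in each direction of time, but not in both directions at once. We determine on which two-sided windows of time it does force two orbits to be close. Let $f$ be non-decreasing. Every homeomorphism with positive entropy has two distinct points whose orbits become uniformly close on $f(n)<|i|\le n$, along a sequence of $n$, if and only if $\sum f(n)/n^2=\infty$.

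When the series converges, every non-atomic ergodic system has a completely Li--Yorke chaotic model without such pairs, and the model is a subshift if the entropy is finite. The same test gives the optimal rate in the bilateral determinism theorem of Ornstein and Weiss.
\end{abstract}

\section{Introduction}

Throughout, a \emph{topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$ and a homeomorphism $T$ of it. Pairs off the diagonal of $X\times X$ are \emph{proper}. An \emph{ergodic system} $(\Omega,\mu,T)$ is an invertible ergodic measure-preserving transformation of a standard probability space. A \emph{model} of it is a t.d.s.\ carrying an isomorphic, fully supported invariant measure. We first present the results and then explain how they are obtained.

\subsection{Main results}

Blanchard, Host and Ruette \cite{BHR} proved that a t.d.s.\ with positive entropy has proper positively asymptotic pairs. Hence the systems of Huang and Ye \cite{HY}, in which all proper pairs are positively Li--Yorke, have zero entropy. There is no such theorem for pairs that are asymptotic in both directions: Lind and Schmidt \cite[Example 3.4]{LS} gave a system with positive entropy and no proper two-sided asymptotic pair. Starting from that example, Lin and Ye \cite{LinYe} built a system with positive entropy which is \emph{completely Li--Yorke chaotic}, that is, every proper pair is Li--Yorke for $T$ or for $T^{-1}$. This settled \cite[Problem 1]{LiYe}.

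Ergodic theory shows the same contrast. By Rokhlin and Sinai \cite{RS}, the remote past of a finite-valued process lies in the Pinsker $\sigma$-algebra. Yet Ornstein and Weiss \cite{OW75} showed that every finite generator can be refined to a \emph{bilaterally deterministic} one, for which the coordinates $|i|>m$ determine the whole process for every $m$.

Some two-sided behaviour is nevertheless forced. Positive entropy gives proper pairs that are asymptotic outside a set of times of density zero, by Ornstein and Weiss \cite{OW04} for finite entropy and by Hochman \cite{Hoch} in general. Hochman also found non-recurrent pairs. These results give no rate. We ask for how long two distinct orbits can be kept together in the past and in the future simultaneously.

A \emph{gauge} is a non-decreasing function $f:\N\to\N=\{1,2,\dots\}$. Put
\[
A_f(n)=\{i\in\Z: f(n)<|i|\le n\},
\]
and call a pair $(x,y)$ \emph{$f$-asymptotic} if
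\[
\liminf_{n\to\infty}\ \max_{i\in A_f(n)}d(T^ix,T^iy)=0,
\]
where $\max\emptyset=0$. A smaller gauge gives a stronger condition, and a two-sided asymptotic pair is $f$-asymptotic for every unbounded $f$. We call $f$ \emph{divergent} or \emph{convergent} according as
\[
\sum_{n=1}^{\infty}\frac{f(n)}{n^2}
\]
diverges or converges.

\begin{theorem}\label{t:main}
Let $f$ be a gauge. Every t.d.s.\ with positive topological entropy has a proper $f$-asymptotic pair if and only if $f$ is divergent. More precisely:
\begin{itemize}
\item[(i)] If $f$ is divergent and $\mu$ is an ergodic measure of positive entropy on a t.d.s., then $\mu$-almost every point belongs to a proper $f$-asymptotic pair.
\item[(ii)] If $f$ is convergent, then every non-atomic ergodic system has a completely Li--Yorke chaotic model with no proper $f$-asymptotic pair. If the entropy is finite, the model can be taken to be a subshift over a finite alphabet.
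\end{itemize}
\end{theorem}

For example, every subshift with positive entropy contains two distinct sequences that agree on $n/\log n<|i|\le n$ for infinitely many $n$. This fails for $n/(\log n)^{1+\epsilon}$. Part (ii) also shows that complete Li--Yorke chaos imposes no measure-theoretic restriction. It strengthens the existence theorem of \cite{LinYe}; proximal models were known from Lian, Shao and Ye \cite{LSY}. A fully supported mixing measure gives topological mixing, so applying (ii) to a Bernoulli shift yields the following.

\begin{corollary}
There is a topologically mixing, completely Li--Yorke chaotic subshift with positive entropy.
\end{corollary}

Theorem \ref{t:main} comes from a statement about processes. For a finite partition $P$ and $A\subset\Z$, write $P_A=\bigvee_{i\in A}T^{-i}P$.

\begin{theorem}\label{t:process}
Let $(\Omega,\mu,T)$ be a non-atomic ergodic system with Pinsker $\sigma$-algebra $\Pi$, let $P$ be a finite partition, and let $f$ be a gauge.
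\begin{itemize}
\item[(i)] If $f$ is divergent, then $\limsup_{n\to\infty}H(P\mid P_{A_f(n)}\vee\Pi)=H(P\mid\Pi)$.
\item[(ii)] If $f$ is convergent, then $P$ has a finite refinement $Q$ such that $Q_{A_f(n)}=Q_{[-n,n]}$ modulo $\mu$ for all large $n$.
\end{itemize}
\end{theorem}

Part (i) is a two-sided Rokhlin--Sinai theorem: in a K-process, the present is asymptotically independent of the coordinates in $A_f(n)$ along a subsequence. Part (ii) is the theorem of \cite{OW75} with error-free recovery, at a rate which by (i) cannot be improved.

One may also count the times at which two orbits are apart, wherever these times lie. For two points of a subshift, let $D(y,y')=\{i\in\Z:y_i\ne y'_i\}$.

\begin{theorem}\label{t:count}
Let $f$ be a convergent gauge. Let $w$ be non-increasing on $\N$ with $0<w(n)\le 1/n$, and suppose that $\sum_{n\le G(m)}w(n)\ge m$ for all $m$, where $G$ is some primitive recursive function. Then there is a completely Li--Yorke chaotic subshift with positive entropy in which every proper pair satisfies
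\begin{itemize}
\item[(i)] $\#(D(y,y')\cap[-n,n])\ge f(n)$ for all large $n$;
\item[(ii)] $\sum_{i\in D(y,y')}w(|i|+1)=\infty$.
\end{itemize}
For a divergent gauge, every subshift with positive entropy has a proper pair violating (i).
\end{theorem}

Thus the exceptional set of density zero in \cite{OW04} cannot in general be chosen with a convergent sum of reciprocals. We do not know whether (ii) can be achieved for every non-increasing, non-summable $w$.

\subsection{Main ideas}

For a stationary process, consider the information shared by two adjacent blocks of length $2^k$, divided by $2^k$. These numbers telescope, so they are summable. If $f$ is divergent, there are therefore scales $n$ at which the shared information is much less than $f(n)$. At such a scale, two blocks of length $n$ say little about a hole of length $f(n)$ between them. Cohen, Schulman and Srivastava \cite{CSS} use a similar accounting over scales to bound the rate of certain tree codes. To pass from information to pairs we apply Baire's theorem in the fibres over the Pinsker factor, following the approach of \cite{BGKM}.

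If $f$ is convergent, there is room to add check symbols that fill in a hole of length $2f(n)+1$ at every scale $n$. The idea of adding sparse redundancy at many scales is that of \cite{OW75}. For a topological model the recovery must be exact, and the check symbols must be recovered too, which appears circular. We let each check protect the data and the checks of \emph{higher} levels only. This recursion is almost surely finite, and the lower levels can be recomputed during decoding. As in \cite{LinYe}, proximality comes from long runs of a fixed symbol; we place all checks outside these runs.

Theorem \ref{t:count} uses nested linear codes on dyadic blocks, with the Thue--Morse sequence marking the blocks.

\section{Preliminaries}

All intervals are intervals of integers, and $\sigma$ denotes the left shift. For a gauge $f$ and $N\ge1$,
\begin{equation}\label{e:cond}
\frac{f(N)}{4N}\le\sum_{N\le n<2N}\frac{f(n)}{n^2}\le\frac{f(2N)}{N}.
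\end{equation}
So $f$ is convergent if and only if $\sum_k f(2^k)2^{-k}<\infty$. In that case $\sum_k f(N_k)/N_k<\infty$ whenever $N_{k+1}\ge 2N_k$ for all $k$.

\subsection{Pairs and proximality}

A pair $(x,y)$ is \emph{positively proximal} if $\liminf_{n\to+\infty}d(T^nx,T^ny)=0$, and \emph{positively asymptotic} if the limit is $0$. It is \emph{positively Li--Yorke} if it has the first property without the second. The negative notions refer to $T^{-1}$, and \emph{two-sided asymptotic} means asymptotic in both directions.

\begin{lemma}\label{l:prox}
Let $K$ be a compact metric space, let $*\in K$, and let $X\subset K^\Z$ be closed and $\sigma$-invariant. Suppose that for every $\ell$ there is $N(\ell)$ such that each point of $X$ has a run of $\ell$ symbols $*$ in every interval of length $N(\ell)$. If $X$ has no proper two-sided asymptotic pair, then it is completely Li--Yorke chaotic.
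\end{lemma}

\begin{proof}
Let $y,y'\in X$. Every interval of length $N(N(\ell))$ contains a run of $N(\ell)$ stars of $y$, and inside it $y'$ has a run of $\ell$ stars. So the pair is proximal in both directions. If it is proper, it is non-asymptotic in at least one of them.
\end{proof}

\subsection{Entropy and the Pinsker $\sigma$-algebra}

We refer to \cite{Gl} for entropy theory. For finite partitions $P,Q$ put $I(P;Q\mid\Pi)=H(P\mid\Pi)-H(P\mid Q\vee\Pi)$. We need the following well-known consequence of the Rokhlin--Sinai theorem.

\begin{lemma}\label{l:RS}
Let $P$ be a finite partition of an ergodic system and let $\epsilon>0$. There is $g\ge 1$ such that, for all $u\ge1$,
\[
H(P_{\{0,g,\dots,(u-1)g\}}\mid\Pi)\ge u\,(H(P\mid\Pi)-\epsilon).
\]
\end{lemma}

\begin{proof}
By subadditivity the left side is at least $u\,h(T^g,P\mid\Pi)$. The factor $\Pi$ has zero entropy for $T^g$, so Pinsker's formula gives
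\[
h(T^g,P\mid\Pi)=h(T^g,P)\ge H(P\mid P_{(-\infty,-g]}).
\]
As $g\to\infty$, the last term tends to the entropy of $P$ given $\bigcap_gP_{(-\infty,-g]}$. This $\sigma$-algebra is contained in $\Pi$, so the limit is at least $H(P\mid\Pi)$.
\end{proof}

\subsection{Markers}

For a measurable set $C\subset\Omega$ write $C(\omega)=\{i\in\Z:T^i\omega\in C\}$. Statements about such sets are understood to hold for all $\omega$ in an invariant set of full measure.

\begin{lemma}\label{l:marker}
Let $(\Omega,\mu,T)$ be a non-atomic ergodic system, let $\mu(C)>0$, and let $L\ge1$ be an integer. There is a measurable $M\subset C$ such that distinct points of $M(\omega)$ are at distance at least $L$, and every point of $C(\omega)$ is at distance less than $L$ from $M(\omega)$. Moreover $\mu(M)\le1/L$.
\end{lemma}

\begin{proof}
The first property says that $M,TM,\dots,T^{L-1}M$ are disjoint, which gives the bound on $\mu(M)$. By exhaustion, take $M\subset C$ maximal with this property modulo null sets. Since $T$ is aperiodic, every set of positive measure has a subset of positive measure with this property. So $C\setminus\bigcup_{|i|<L}T^iM$ is null.
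\end{proof}

We call such a set an \emph{$L$-marker in $C$}.

\section{Pairs forced by positive entropy}\label{s:div}

In this section $f$ is a divergent gauge. The key estimate is the following.

\begin{lemma}\label{l:hole}
Let $P$ be a finite partition of an ergodic system. For $n\ge1$ put
\[
J_n=[0,f(n)),\qquad R_n=[-n,0)\cup[f(n),f(n)+n).
\]
Then $\liminf_{n\to\infty}I(P_{J_n};P_{R_n}\mid\Pi)/f(n)=0$.
\end{lemma}

\begin{proof}
Let $H_n=H(P_{[0,n)}\mid\Pi)$. Since $\Pi$ is invariant, the increments $H_{n+1}-H_n=H(P\mid P_{[-n,0)}\vee\Pi)$ decrease to some $h\ge0$, and $H_n/n$ decreases to $h$ as well. Hence the numbers
\[
r_k=2^{-k}H_{2^k}-2^{-k-1}H_{2^{k+1}}
\]
are non-negative and summable. For $n=2^k$ and $\ell=f(n)$ we have $H(P_{R_n}\mid\Pi)\le2H_n$ and $H_{2n+\ell}\ge H_{2n}+\ell h$. Therefore
\begin{equation}\label{e:info}
I(P_{J_n};P_{R_n}\mid\Pi)=H_\ell+H(P_{R_n}\mid\Pi)-H_{2n+\ell}\le(H_\ell-\ell h)+2^{k+1}r_k.
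\end{equation}
The series $\sum_k(r_k+k2^{-k})$ converges, while $\sum_kf(2^k)2^{-k}$ diverges. So $(2^kr_k+k)/f(2^k)\to0$ along a subsequence. Along it $\ell\to\infty$, and both terms on the right of (\ref{e:info}) are $o(\ell)$.
\end{proof}

\subsection{The present and the window}

\begin{proposition}\label{p:indep}
For every finite partition $P$ of an ergodic system,
\[
\liminf_{n\to\infty}I(P;P_{A_f(n)}\mid\Pi)=0.
\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and take $g$ from Lemma \ref{l:RS}. By Lemma \ref{l:hole} there are arbitrarily large $n$ with $I(P_{J_n};P_{R_n}\mid\Pi)\le\epsilon f(n)/g$. Fix one, and let $V=J_n\cap g\Z$ and $u=\#V\ge f(n)/g$. Then
\[
\begin{aligned}
\sum_{v\in V}H(T^{-v}P\mid P_{R_n}\vee\Pi)&\ge H(P_V\mid\Pi)-I(P_V;P_{R_n}\mid\Pi)\\
&\ge H(P_V\mid\Pi)-I(P_{J_n};P_{R_n}\mid\Pi)\ge u\,(H(P\mid\Pi)-2\epsilon).
\end{aligned}
\]
So for some $v\in V$ the corresponding term is at least $H(P\mid\Pi)-2\epsilon$. As $0\le v<f(n)$, we have $v+A_f(n)\subset R_n$. By invariance,
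\[
H(P\mid P_{A_f(n)}\vee\Pi)\ge H(T^{-v}P\mid P_{R_n}\vee\Pi)\ge H(P\mid\Pi)-2\epsilon.\qedhere
\]
\end{proof}

\subsection{Existence of $f$-asymptotic pairs}

\begin{proposition}\label{p:pairs}
Let $\mu$ be an ergodic measure on a t.d.s.\ $(X,T)$, and let $\mu=\int\mu_x\,d\mu(x)$ be its disintegration over $\Pi$. For $\mu$-almost every $x$, the points $y\in\supp\mu_x$ such that $(x,y)$ is $f$-asymptotic form a dense $G_\delta$ subset of $\supp\mu_x$.
\end{proposition}

\begin{proof}
For $m\ge1$, let $O_m(x)$ be the open set of those $y$ for which there is $n\ge m$ with $d(T^ix,T^iy)<1/m$ for all $i\in A_f(n)$. The pair $(x,y)$ is $f$-asymptotic exactly when $y\in\bigcap_mO_m(x)$.

Fix $m$ and a member $U$ of a countable base of $X$. Choose a finite Borel partition $P$ whose atoms have diameter less than $1/m$ and such that $U$ is a union of atoms. By Pinsker's inequality,
\[
\big\|\mathbb E(1_U\mid P_{A_f(n)}\vee\Pi)-\mathbb E(1_U\mid\Pi)\big\|_1\le\sqrt{2I(P;P_{A_f(n)}\mid\Pi)}.
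\]
Let $C_n(x)$ be the atom of $P_{A_f(n)}$ containing $x$. By Proposition \ref{p:indep} there is a sequence $n_j\to\infty$ such that, for almost every $x$,
\[
\frac{\mu_x(U\cap C_{n_j}(x))}{\mu_x(C_{n_j}(x))}=\mathbb E(1_U\mid P_{A_f(n_j)}\vee\Pi)(x)\longrightarrow\mu_x(U).
\]
If $U$ meets $\supp\mu_x$, the limit is positive. Then $U\cap C_{n_j}(x)$ meets $\supp\mu_x$ for some $n_j\ge m$, and $C_{n_j}(x)\subset O_m(x)$.

There are countably many choices of $m$ and $U$. So for almost every $x$, each set $O_m(x)\cap\supp\mu_x$ is dense in $\supp\mu_x$, and Baire's theorem applies.
\end{proof}

Like the asymptotic pairs of \cite{BHR}, these pairs detect the entropy of every factor.

\begin{corollary}
If a factor map $\pi:(X,T)\to(Y,S)$ identifies the two points of every $f$-asymptotic pair, then $h_{\rm top}(Y,S)=0$.
\end{corollary}

\begin{proof}
Let $\nu$ be an ergodic measure on $Y$ and let $\mu$ be an ergodic lift. By Proposition \ref{p:pairs} and continuity, $\pi$ equals $\pi(x)$ on $\supp\mu_x$ for almost every $x$. So $\pi$ is $\Pi$-measurable modulo $\mu$, and $\nu$ has zero entropy. The variational principle finishes the proof.
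\end{proof}

\section{Induce a bilaterally deterministic process}\label{s:conv}

In this section $f$ is a convergent gauge and $(\Omega,\mu,T)$ is a non-atomic ergodic system. We refine a given partition by writing check symbols inside a prescribed set.

\begin{definition}
A set $E\subset\Omega$ of positive measure is \emph{regular} if $\#(E(\omega)\cap[v-L,v+L])\ge L/30$ for all $v\in E(\omega)$ and all integers $L\ge1$.
\end{definition}

The whole space is regular.

\begin{proposition}\label{p:code}
Let $E$ be regular, and let $P$ be a finite partition such that $\Omega\setminus E$ lies in one atom. Then $P$ has a finite refinement $Q$ such that $\Omega\setminus E$ lies in one atom of $Q$, and $Q_{A_f(n)}=Q_{[-n,n]}$ modulo $\mu$ for all large $n$.
\end{proposition}

\subsection{The construction}

For $k\ge1$ put
\[
L_k=10^{4k},\qquad m_k=2f(400L_{k+1})+1,\qquad s_k=2m_k+20k+2.
\]
The sequence $s_k$ is strictly increasing, and $\sum_ks_k/L_k<\infty$ by (\ref{e:cond}). Choose $k_0$ with $\sum_{k\ge k_0}s_k/L_k\le10^{-5}$. From now on all levels are at least $k_0$. Put $\ell_k=100\sum_{j=k_0}^ks_j$. Then
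\begin{equation}\label{e:sizes}
\sum_{k\ge k_0}\frac{\ell_k}{L_k}\le200\sum_{j\ge k_0}\frac{s_j}{L_j}\le\frac1{500},\qquad\text{and so}\qquad m_k\le s_k\le\ell_k\le\frac{L_k}{500}.
\end{equation}

Let $M_k$ be an $L_k$-marker in $E$. A \emph{message of level $k$} of $\omega$ is a pair $(k,p)$ with $p\in M_k(\omega)$. By induction on $k$ we give it a set $S(k,p)$ of \emph{slots}: these are the first $s_k$ points of $E(\omega)\cap[p-\ell_k,p+\ell_k]$ that are not slots of a lower level.

There are enough such points. A message $(j,p')$ with $j<k$ and with a slot in this interval has $|p'-p|\le2\ell_k$, so for each $j$ there are at most $4\ell_k/L_j+1$ of them. The interval contains at least $\ell_k/30$ points of $E(\omega)$ by regularity, and
\[
s_k+\sum_{k_0\le j<k}s_j\Big(\frac{4\ell_k}{L_j}+1\Big)\le\frac{\ell_k}{100}+4\cdot10^{-5}\ell_k<\frac{\ell_k}{30}.
\]
Different messages of level $k$ use disjoint intervals, since $2\ell_k<L_k$. So all slot sets are pairwise disjoint.

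We record this layout in a sequence $t=t(\omega)$ over the alphabet $\{\square,\langle,\rangle,0,1\}$. Outside the slots put $t_i=\square$. At the first and last points of $S(k,p)$ write $\langle$ and $\rangle$. At the remaining $s_k-2$ points write the binary digits of $\min S(k,p)-p+\ell_k$, padded with leading zeros. This is possible because the number lies in $[0,L_k)$ and $L_k\le2^{20k}$.

\begin{lemma}\label{l:parse}
Suppose that $t(\omega)$ and $t(\omega')$ agree on an interval containing the slots of a message $(k,p)$ of $\omega$. Then $(k,p)$ is a message of $\omega'$ with the same slots.
\end{lemma}

\begin{proof}
Call the smallest interval containing a slot set its \emph{hull}. Every point of $E(\omega)$ in the hull of $S(k,p)$ is a slot of level at most $k$, so this hull contains no slot of a higher level. Consequently, a hull of lower level that meets the hull of $S(k,p)$ avoids $S(k,p)$, and hence lies strictly between its endpoints.

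Thus the brackets are properly nested, for $\omega$ and likewise for $\omega'$. To find a slot set from its opening bracket, read $t$ up to the matching closing bracket, and discard all inner bracketed intervals and all symbols $\square$. This procedure gives the same set for $\omega$ and $\omega'$. The cardinality of the set determines $k$, and its digits then determine $p$.
\end{proof}

Let $u_i=u_i(\omega)$ be the pair consisting of $t_i$ and the atom of $P$ containing $T^i\omega$. Regard the finitely many values of $u_i$ as distinct elements of a finite cyclic group $\Gamma$. For a message $(k,p)$ put
\[
W(k,p)=[p-200L_k,\,p+200L_k],
\]
and define $\Phi_{k,p}:\Gamma^\Z\to\Gamma^{m_k}$ by
\[
\Phi_{k,p}(a)_r=\sum_{\substack{i\in W(k,p)\\ i-p\equiv r\ (\mathrm{mod}\ m_k)}}a_i,\qquad 0\le r<m_k.
\]
An interval $J\subset W(k,p)$ with $\#J\le m_k$ meets each residue class at most once. Hence, for such $J$,
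\begin{equation}\label{e:fill}
\text{if $a=a'$ on $W(k,p)\setminus J$ and $\Phi_{k,p}(a)=\Phi_{k,p}(a')$, then $a=a'$ on $J$.}
\end{equation}

For $z\in\Gamma^\Z$, let $z^{>k}$ be the sequence that equals $z$ on the slots of level greater than $k$ and is $0$ elsewhere. We look for a sequence $z$ which vanishes outside the slots and satisfies
\begin{equation}\label{e:z}
z|_{S(k,p)}=\big(\Phi_{k,p}(u),\,\Phi_{k,p}(z^{>k}),\,0,\dots,0\big)\qquad\text{for every message }(k,p).
\end{equation}

\begin{lemma}\label{l:solve}
For almost every $\omega$ there is a unique such sequence $z(\omega)$. It is measurable in $\omega$, and $z(T\omega)=\sigma z(\omega)$.
\end{lemma}

\begin{proof}
Write $(k,p)\to(k',p')$ if $k'>k$ and $S(k',p')$ meets $W(k,p)$. In that case $|p'-p|\le200L_k+\ell_{k'}$. Only finitely many arrows leave each message, because slot sets are disjoint. Let $B$ be the invariant set of those $\omega$ that have an infinite chain of arrows. By K\"onig's lemma, $\omega\in B$ exactly when some message starts arbitrarily long chains, so $B$ is measurable.

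Let $(k_1,p_1)\to(k_2,p_2)\to\cdots$ be an infinite chain. Take any $k\ge k_1$ with $L_k\ge|p_1|$, and choose $r$ with $k_r\le k<k_{r+1}$. Then
\[
|p_{r+1}|\le|p_1|+\sum_{j=k_0}^k(200L_j+\ell_j)+\ell_{k_{r+1}}\le250L_k+\ell_{k_{r+1}}.
\]
Let $B_k$ be the event that, for some $j>k$, the set $M_j(\omega)$ has a point within distance $250L_k+\ell_j$ of $0$. We have shown that $B\subset\liminf_kB_k$. On the other hand, $\mu(M_j)\le1/L_j$ and (\ref{e:sizes}) give
\[
\mu(B_k)\le\sum_{j>k}\frac{500L_k+3\ell_j}{L_j}\le\frac{500}{9999}+\frac3{500}<\frac12.
\]
So $\mu(B)\le1/2$, and $\mu(B)=0$ by ergodicity.

For $\omega\notin B$, only finitely many messages can be reached from a given one. Then (\ref{e:z}) determines each $z_i$ by a finite recursion. This proves existence, uniqueness and measurability. The equations commute with translation, so uniqueness gives $z(T\omega)=\sigma z(\omega)$.
\end{proof}

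\subsection{Recovery from the window}

\begin{proof}[Proof of Proposition \ref{p:code}]
Let $Q$ be the partition according to the value of $(u_0,z_0)$. It is finite and refines $P$. Outside $E$ we have $t_0=\square$ and $z_0=0$, so $\Omega\setminus E$ lies in one atom of $Q$.

Let $n\ge400L_{k_0}$, and choose $k$ with $400L_k\le n<400L_{k+1}$. Put
\[
J=[-f(n),f(n)],\qquad V=[-390L_k,390L_k].
\]
Then $\#J\le m_k\le L_k/500$. Let $\omega,\omega'$ belong to the set of full measure on which the construction is defined, and use primes for the sequences of $\omega'$. Assume that $(u,z)$ and $(u',z')$ agree on $A_f(n)$. We must show that they agree on $J$. This is clear if neither $E(\omega)$ nor $E(\omega')$ meets $J$. By symmetry we may therefore assume that there is $v\in E(\omega)\cap J$.

\medskip
{\bf Step 1: a visible message.} By regularity, $E(\omega)$ has at least $5L_k$ points within distance $150L_k$ of $v$. One of them is at distance more than $2L_k$ from $v$, and it is at distance less than $L_k$ from some $p\in M_k(\omega)$. Hence $L_k/2<|p|<152L_k$. It follows that
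\[
[p-\ell_k,p+\ell_k]\subset A_f(n),\qquad J\subset W(k,p)\subset V.
\]
By Lemma \ref{l:parse}, $(k,p)$ is also a message of $\omega'$, with the same slots. Since $z=z'$ on these slots, (\ref{e:z}) gives
\begin{equation}\label{e:checks}
\Phi_{k,p}(u)=\Phi_{k,p}(u'),\qquad\Phi_{k,p}(z^{>k})=\Phi_{k,p}((z')^{>k}).
\end{equation}

\medskip
{\bf Step 2: the data and the layout.} By (\ref{e:fill}) and (\ref{e:checks}), $u=u'$ on $J$, and hence on $[-n,n]$. A message of level at most $k$ with a slot in $V$ has all its slots in $[-n,n]$. By Lemma \ref{l:parse}, these messages and their slots are the same for $\omega$ and $\omega'$. The sequence $z^{>j}$ is obtained from $z$ by putting $0$ on the slots of level at most $j$. Therefore
\begin{equation}\label{e:outside}
z^{>j}=(z')^{>j}\quad\text{on }V\setminus J,\qquad k_0-1\le j\le k.
\end{equation}

\medskip
{\bf Step 3: the check symbols.} We prove by downward induction on $j$ that $z^{>j}=(z')^{>j}$ on all of $V$. For $j=k$ this follows from (\ref{e:fill}), (\ref{e:checks}) and (\ref{e:outside}).

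Suppose it holds for some $j$ with $k_0\le j\le k$, and let $(j,q)$ be a message with a slot in $J$. Then $W(j,q)\subset V$, so the right side of (\ref{e:z}) for this message is the same for $\omega$ and $\omega'$. Thus $z=z'$ on the slots of level $j$ in $J$. Together with (\ref{e:outside}), this is the claim for $j-1$.

Finally $z^{>k_0-1}=z$, so $z=z'$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:process}]
Part (i) is Proposition \ref{p:indep}. Part (ii) is Proposition \ref{p:code} with $E=\Omega$.
\end{proof}

\section{Completely Li--Yorke chaotic models}

To obtain proximality, we apply Section \ref{s:conv} to a regular set whose complement contains long runs with bounded gaps.

\begin{lemma}\label{l:gaps}
Every non-atomic ergodic system has a regular set $E$ with the following property: for every $\ell$ there is $N$, independent of $\omega$, such that each interval of length $N$ contains $\ell$ consecutive integers outside $E(\omega)$.
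\end{lemma}

\begin{proof}
Let $N_0=1$ and $N_j=2^{j+4}N_{j-1}$. Put $C_0=\Omega$, and let $C_j$ be an $N_j$-marker in $C_{j-1}$. A \emph{$j$-block} is an interval $[p,p')$, where $p,p'$ are consecutive points of $C_j(\omega)$. Each $j$-block is a union of $(j-1)$-blocks.

The length of a $j$-block lies between $N_j$ and $3N_j$. Indeed, by induction the interval $[p+N_j,p+N_j+3N_{j-1})$ contains a point of $C_{j-1}(\omega)$. If $p'-p>3N_j$, this point is at distance at least $N_j$ from $C_j(\omega)$, which is impossible.

For every $j\ge1$, delete the first $(j-1)$-block of each $j$-block. Let $E$ be the set of $\omega$ for which $0$ is not deleted. The $j$-th step deletes a proportion at most $3N_{j-1}/N_j$ of each $j$-block, and these proportions sum to $3/16$. So $\mu(E)\ge13/16$. Call a block \emph{alive} if it is not contained in a deleted block. By the same estimate, at least half of an alive block lies in $E(\omega)$.

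An interval of length $6N_j$ contains a $j$-block, and hence a deleted run of length at least $N_{j-1}$. This proves the stated property.

To check regularity, let $v\in E(\omega)$ and $L\ge1$. Take the largest $j$ such that the $j$-block of $v$ lies in $[v-L,v+L]$. The $(j+1)$-block of $v$ has length greater than $L$. Removing its first $j$-block leaves an interval of length greater than $L/2$, which contains $v$ and consists of alive $j$-blocks. Its intersection $U$ with $[v-L,v+L]$ has length at least $L/2$. Now $U$ contains at least one whole $j$-block, and at most two $j$-blocks meet it partially. So whole $j$-blocks cover at least $1/7$ of $U$, and $\#(E(\omega)\cap U)\ge L/28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) The set of $x$ with $\mu_x=\delta_x$ is invariant. If it had full measure, $\Pi$ would be the whole $\sigma$-algebra and $\mu$ would have zero entropy. So for almost every $x$, the relatively open subset $\supp\mu_x\setminus\{x\}$ of $\supp\mu_x$ is non-empty. By Proposition \ref{p:pairs} it contains a point $y$ such that $(x,y)$ is $f$-asymptotic.

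\medskip
(ii) Replacing $f(n)$ by $f(n)+\lceil\sqrt n\,\rceil$ only strengthens the conclusion, so we assume that $f$ is unbounded. Take $E$ from Lemma \ref{l:gaps}. Choose countably many finite partitions $P^{(r)}$, each having $\Omega\setminus E$ as an atom, which together separate the points of $E$. Almost every orbit visits $E$, so these partitions together generate.

If the entropy is finite, one partition suffices. In that case the map induced on $E$ is ergodic and has finite entropy by Abramov's formula. By Krieger's theorem \cite{Kr} it has a finite generator, and adding the atom $\Omega\setminus E$ gives a generator for $T$.

Let $Q^{(r)}$ be the refinement of $P^{(r)}$ given by Proposition \ref{p:code}. Let $K=\prod_rQ^{(r)}$, where each factor is viewed as a finite alphabet, and let $*\in K$ be the sequence of atoms containing $\Omega\setminus E$. The map $\varphi:\Omega\to K^\Z$ that assigns to a point its name is injective on a set of full measure. So $X=\supp\varphi_*\mu$, with the shift, is a model. When the entropy is finite, $K$ is finite.

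Let $y,y'\in X$ differ in the $r$-th component at time $v$. Every finite word in this component of a point of $X$ is the $Q^{(r)}$-name of a set of positive measure. So for all large $n\ge|v|$, the identity $Q^{(r)}_{A_f(n)}=Q^{(r)}_{[-n,n]}$ forces $y$ and $y'$ to differ in the $r$-th component at some time $i\in A_f(n)$. At such a time, $d(\sigma^iy,\sigma^iy')$ is at least a positive constant depending only on $r$. Hence $(y,y')$ is not $f$-asymptotic. As $f$ is unbounded, it is not two-sided asymptotic either.

By Lemma \ref{l:gaps}, almost every $\varphi(\omega)$ satisfies the condition on runs of $*$ in Lemma \ref{l:prox}, with the same function $N(\ell)$. This condition is closed, so it holds on $X$. Thus $X$ is completely Li--Yorke chaotic.

\medskip
The first assertion of the theorem follows from (i) together with the variational principle, and from (ii) applied to a Bernoulli shift.
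\end{proof}

\section{Completely Li--Yorke chaotic subshifts with fast separation}

This section proves Theorem \ref{t:count}. A \emph{rule} consists of $e_k$ homogeneous linear equations over $\F_2$ for words of length $2^k$, for each $k\ge0$. Its \emph{cost} is $\sum_ke_k2^{-k}$. When several rules are imposed together, their costs add.

Places in a word are numbered from $0$. A subword of length $2^j$ is \emph{aligned} if it starts at a multiple of $2^j$. A word of length $2^k$ is \emph{admissible} if all its aligned subwords, including the word itself, satisfy the equations for their length. A \emph{tower} is a sequence of admissible words $c^{(k)}$ of length $2^k$, $k\ge0$, such that $c^{(0)}=1$ and $c^{(k)}$ is one of the two halves of $c^{(k+1)}$. We write $\delta_k$ for the proportion of ones in $c^{(k)}$.

We use the argument of Gilbert and Varshamov: any $N$ non-zero words of the same length can be excluded by $\lfloor\log_2N\rfloor+1$ equations. Indeed, a random equation excludes each of them with probability $1/2$, so some equation excludes at least half of those that remain.

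\subsection{Two families of rules}

\begin{lemma}\label{l:weight}
Let $m_k$ be positive integers with $\sum_km_k2^{-k}<\infty$. There is a rule of cost at most $1/8$ such that, for all large $k$, every non-zero admissible word of length $2^k$ has more than $m_k$ ones.
\end{lemma}

\begin{proof}
At most $2^{k^3}$ non-zero words of length $2^k$ have $k^2$ or fewer ones. Exclude them for all $k\ge k_1$, where $k_1\ge1$ is so large that the cost is at most $1/16$.

Consider a word that is admissible for this first rule and has at most $m$ ones. It has at most $m$ non-zero aligned subwords of each length, and at most $m/j^2$ of length $2^j$ when $j\ge k_1$. So its non-zero aligned subwords form a rooted binary tree with at most $Cm$ vertices, where $C=k_1+2$. The tree determines the word and is described by two bits per vertex. Hence there are at most $4^{Cm}$ such non-zero words of a given length.

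Exclude these words, with $m=m_k$, by $2Cm_k+1$ further equations for each $k\ge k_2$. For large $k_2$ this costs at most $1/16$.
\end{proof}

For $j\ge1$ put $F_0(j)=j+1$ and $F_{\nu+1}(j)=F_\nu^{\,j}(j)$, where the superscript denotes iteration. Each $F_\nu$ is increasing and satisfies $F_\nu(j)>j$. Every primitive recursive function of one variable is eventually bounded by some $F_\nu$; see \cite{Rose}. The next lemma is a repeated concatenation of codes.

\begin{lemma}\label{l:recursion}
For all $\nu\ge0$ and $\epsilon>0$ there are $\eta>0$ and $j_0$ with the following property. For every $j\ge j_0$ and all non-negative numbers $b_k$, there is a rule of cost at most $\epsilon$ whose towers all satisfy
\[
\sum_{j\le k<F_\nu(j)}b_k\delta_k\ge\eta\sum_{j\le k<F_\nu(j)}b_k.
\]
\end{lemma}

\begin{proof}
By the entropy bound for binomial coefficients, there is $\delta>0$ such that, for all large $h$, the non-zero words of length $2^h$ with fewer than $\delta2^h$ ones can be excluded at cost at most $\epsilon/2$. For $\nu=0$, do this with $h=j$ and take $\eta=\delta$.

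Suppose that the lemma holds for $\nu$ and $\epsilon/2$, with constants $\eta'$ and $j_0'$. Let $h=\lfloor j/2\rfloor$, where $j$ is so large that the above exclusion is possible, $j-h\ge j_0'$, and $2j\le\delta2^{h-1}$. Make that exclusion at length $2^h$. The consecutive intervals
\[
U_i=\big[h+F_\nu^{\,i-1}(j-h),\ h+F_\nu^{\,i}(j-h)\big),\qquad1\le i\le2j,
\]
cover $[j,F_{\nu+1}(j))$, because $F_\nu^{\,2j}(j-h)\ge F_\nu^{\,j}(j)$. Replace $b_k$ by $0$ for $k\ge F_{\nu+1}(j)$. Put $\beta_i=\sum_{k\in U_i}b_k$ and $\beta=\sum_i\beta_i$; we may assume that $\beta>0$. Assign an index $i(r)$ to every $r\in[0,2^h)$, using each index $i$ at most $2^h\beta_i/\beta+1$ times.

The \emph{$r$-th track} of a word is the subsequence at the places congruent to $r$ modulo $2^h$. On the $r$-th track impose the rule given by the induction hypothesis for the interval $U_{i(r)}-h$ and the numbers $b_{k+h}$. An equation for tracks of length $2^k$ is an equation for words of length $2^{k+h}$. So each of the $2^h$ tracks costs at most $2^{-h}\epsilon/2$, and the total cost is at most $\epsilon$.

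Take a tower for the resulting rule, and let $\mathcal I=\{i(r):c^{(h)}_r=1\}$. Since $c^{(h)}\neq0$,
\[
\delta2^h\le\sum_{i\in\mathcal I}\Big(\frac{2^h\beta_i}{\beta}+1\Big),\qquad\text{and hence}\qquad\sum_{i\in\mathcal I}\beta_i\ge\frac{\delta\beta}2.
\]
Let $i\in\mathcal I$, and choose $r$ with $i(r)=i$ and $c^{(h)}_r=1$. The $r$-th tracks of the words $c^{(h+k)}$ form a tower for the rule of that track; let $\delta'_k$ be its proportions of ones. Each one in the track lies in its own non-zero aligned subword of length $2^h$, so $\delta_{h+k}\ge\delta\delta'_k$. Therefore $\sum_{k\in U_i}b_k\delta_k\ge\delta\eta'\beta_i$. Summing over $\mathcal I$ proves the lemma for $\nu+1$ with $\eta=\delta^2\eta'/2$.
\end{proof}

\subsection{From a rule to a subshift}

\begin{proposition}\label{p:subshift}
For every rule of cost at most $1/4$ there is a subshift $Y$ with positive entropy which satisfies the condition on runs of $*$ in Lemma \ref{l:prox} and has the following property. For every proper pair $(y,y')$ there are intervals $B_0\subset B_1\subset\cdots$ with $\#B_k=2^k$ such that the numbers $2^{-k}\#(D(y,y')\cap B_k)$ either are at least $1/30$ for all large $k$, or are the numbers $\delta_k$ of a tower.
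\end{proposition}

\begin{proof}
Let $q_0=0$ and $q_{r+1}=q_r+r+10$. Call an integer $i\ge0$ \emph{empty} if, for some $r$, its binary digits in the places $q_r,\dots,q_{r+1}-1$ are all $1$. The proportion of empty integers in $[0,2^{q_r})$ is at most $2^{-9}$. An aligned interval of length $2^{q_r}$ is either entirely empty, or has the same pattern of empty places as $[0,2^{q_r})$. In the second case we call it \emph{alive}.

Let $\theta_i\in\{1,-1\}$ be the Thue--Morse sequence, so that $\theta_0=1$, $\theta_1=-1$, and $\theta_{2^ka+b}=\theta_a\theta_b$ for $0\le b<2^k$. It is overlap-free, so it contains no alternating word of length five.

For every $r$ and every admissible word $c$ of length $2^{q_r}$ that vanishes at the empty places, form the word $\hat c$ with $\hat c_i=*$ at empty places and $\hat c_i=(\theta_i,c_i)$ elsewhere. Let $\mathcal L$ be the set of all subwords of these words, and let $Y$ be the set of two-sided sequences whose finite subwords all lie in $\mathcal L$. Every word of $\mathcal L$ of length $2^{q_{r+1}+1}$ contains a run of $2^{q_r}$ stars, which gives the condition on runs.

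For $N=2^{q_r}$, the words $c$ are the solutions of at most $(1/4+2^{-9})N$ homogeneous equations. So $\mathcal L$ has at least $2^{N/2}$ words of length $N$. By compactness, for each $m$ there is $e$ such that a word of length $m$ occurs in $Y$ whenever it extends by $e$ letters on both sides within $\mathcal L$. If $Y$ has $p(m)$ words of length $m$, then $2^{N/2}\le5^{2e+m}p(m)^{N/m}$. Letting $r\to\infty$ gives $p(m)\ge2^{m/2}$, so $Y$ has positive entropy.

Each $y\in Y$ is a limit of translates of words $\hat c$. Pass to a subsequence along which the translations stabilize modulo every $2^k$ and the translates of $\theta$ converge. This gives nested partitions of $\Z$ into \emph{$k$-blocks} of length $2^k$, a sequence of signs $\theta^y$, and a binary sequence $c^y$. On each $k$-block, $c^y$ is admissible and $\theta^y$ equals $\pm(\theta_0,\dots,\theta_{2^k-1})$. Each $q_r$-block is alive or consists of stars. Moreover $c^y_i=0$ if $y_i=*$, and $y_i=(\theta^y_i,c^y_i)$ otherwise.

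Let $(y,y')$ be a proper pair, fix these structures for both points, and write $D=D(y,y')$. By symmetry there is $v\in D$ with $y_v\ne*$. Let $B_k$ be the $k$-block of $y$ containing $v$. We claim that
\begin{equation}\label{e:third}
\text{for $k\ge q_r$, at least a third of the $q_r$-blocks of $y$ in $B_k$ are alive.}
\end{equation}
Take $s$ with $q_s\le k<q_{s+1}$. The block $B_{q_{s+1}}$ is alive, so only its last $q_s$-block fails to be alive. As $B_{q_s}$ is alive, at least half of the $q_s$-blocks in $B_k$ are alive. In each of them the proportion of stars is at most $2^{-9}$, and (\ref{e:third}) follows.

\medskip
{\bf Case 1:} the partitions of $y$ and $y'$ differ. Let $j+1$ be the first level at which they do. Each common $j$-block carries one sign for $\theta^y$ and one for $\theta^{y'}$, and both sequences of signs belong to the Thue--Morse subshift. Two adjacent $j$-blocks form a $(j+1)$-block for one of the two points, and have opposite signs for that point. If the two sequences of signs agreed on five consecutive $j$-blocks, they would alternate there, which is impossible.

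Fix $r$ with $q_r\ge j+3$. Then $\theta^y=-\theta^{y'}$ on at least $1/8$ of every $q_r$-block of $y$. So $D$ contains a proportion at least $1/8-2^{-9}>1/10$ of each alive one. By (\ref{e:third}), $\#(D\cap B_k)\ge2^k/30$ for $k\ge q_r$.

\medskip
{\bf Case 2:} the partitions agree. If $y'_v=*$, then no $B_{q_r}$ is alive for $y'$, so $y'$ consists of stars on every $B_k$. If $\theta^y_v\ne\theta^{y'}_v$, then $\theta^y=-\theta^{y'}$ on every $B_k$. In both situations $D$ contains all $i\in B_k$ with $y_i\ne*$, and (\ref{e:third}) with $r=0$ gives $\#(D\cap B_k)\ge2^k/3$.

Otherwise $y$ and $y'$ have the same stars and the same signs on every $B_k$. Then $D\cap B_k$ is the support of $(c^y+c^{y'})|_{B_k}$. By linearity these words are admissible, and they form a tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Put $b_k=2^k(w(2^k)-w(2^{k+1}))\ge0$. For $j\le i<K$ and $2^i<n\le2^{i+1}$ we have $w(n)-w(2^K)\le\sum_{i\le k<K}2^{-k}b_k$. Sum over $n$ and $i$, with $K=K(j)=G(3j+2)+j$. Since $w(n)\le1/n$, we get
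\[
2\sum_{j\le k<K}b_k\ge\sum_{2^j<n\le2^K}\big(w(n)-w(2^K)\big)\ge(3j+2)-(j+1)-1=2j.
\]
The function $K(j)$ is primitive recursive. So there is $\nu$ such that $\sum_{j\le k<F_\nu(j)}b_k\ge j$ for all large $j$. In particular $\sum_kb_k=\infty$.

For each $r\ge1$, apply Lemma \ref{l:recursion} with $\epsilon=2^{-r-3}$ and a sufficiently large $j\ge r/\eta$. This gives a rule whose towers satisfy $\sum_kb_k\delta_k\ge r$. Impose all these rules, together with the rule of Lemma \ref{l:weight} for $m_k=f(2^{k+2})$. The total cost is at most $1/4$. Let $Y$ be the subshift given by Proposition \ref{p:subshift}.

Take a proper pair of $Y$, with difference set $D$ and intervals $B_k$, where $B_0=\{v\}$. In both alternatives of Proposition \ref{p:subshift},
\begin{equation}\label{e:final}
\#(D\cap B_k)\ge m_k\ \text{ for all large }k,\qquad\sum_kb_k2^{-k}\#(D\cap B_k)=\infty.
\end{equation}
For the first alternative this follows from $m_k=o(2^k)$ and $\sum_kb_k=\infty$, and for the second from the choice of the rules.

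If $2^{k+1}\le n<2^{k+2}$ and $2^k\ge|v|$, then $B_k\subset[-n,n]$ and $m_k\ge f(n)$. This proves (i).

If $k$ is the least index with $i\in B_k$, then $w(|i-v|+1)\ge w(2^k)=\sum_{k'\ge k}2^{-k'}b_{k'}$. Summing over $i\in D$ and using (\ref{e:final}) gives $\sum_{i\in D}w(|i-v|+1)=\infty$. Since $w$ is monotone and bounded, $\sum_{i\in\Z}\big|w(|i-v|+1)-w(|i|+1)\big|<\infty$. This proves (ii). In particular $D$ is infinite, so $Y$ is completely Li--Yorke chaotic by Lemma \ref{l:prox}.

Finally, let $f$ be divergent. Then $f$ is unbounded, and $g=\lceil f/5\rceil$ is also divergent. By Theorem \ref{t:main}, a subshift with positive entropy has a proper pair that agrees on $A_g(n)$ for infinitely many $n$. For all large such $n$, the two points differ at no more than $2g(n)+1<f(n)$ places of $[-n,n]$.
\end{proof}

\end{document}
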